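\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\title{Singular points and connectivity of quadrature domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The polynomial $z+z^2/2$ maps the unit disc onto a cardioid, which has one cusp. The polynomial
\[
z-\tfrac{2\sqrt2}{3}z^2+\tfrac13z^3
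\]
is also univalent in the disc, and the boundary of its image has two cusps and one point of self-tangency. Both images are \emph{quadrature domains}: the area integral of an analytic function over them is a fixed finite combination of values of the function and its derivatives. Cusps and self-tangencies, called \emph{double points}, are the only singularities that such a domain can have \cite{Sa91}. Thus a quadrature domain comes with three integers: its connectivity $k$, the number $C$ of cusps, and the number $D$ of double points.

Suppose for the moment that the domain is bounded and has order $N\ge3$. Gustafsson \cite{Gu88} bounded $C+D$ by a quadratic function of $N$. Lee and Makarov \cite{LM16} proved that $k\le2N-4$, with refinements that depend on the number of nodes, and showed in \cite{LM14} that their bounds are sharp. Rashmita and Mukherjee \cite{RM} then obtained, under a non-degeneracy assumption,
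\[
k+D\le 2N-4,\qquad C+2D\le 6N-12 .
\]
The second inequality is the first linear bound for the number of singular points.

We prove, with no such assumption, that $C+D\le3N-6$. This is half of the previous bound, and it is attained for every $N$. We then determine \emph{all} triples $(k,C,D)$ that occur for a given $N$. They are the solutions of three linear inequalities, with exactly three exceptions. The exceptions arise because the sphere has no triangulation with $4$, $5$ or $7$ vertices in which all degrees are even.

The upper bounds come from comparing an index formula with a count of critical points of the Schwarz reflection. This scheme goes back to Khavinson and \'Swi\c atek \cite{KS} and Khavinson and Neumann \cite{KN}, and the dynamics of the Schwarz reflection was brought into the subject in \cite{LM16}. Our examples are perturbations of disc packings. Packings are also used in \cite{LM16}, where the Hele-Shaw flow opens the tangencies. Here we regard the packing as a reducible algebraic curve and deform each tangency separately, in the spirit of Brusotti's theorem \cite{Br}.

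Section 1 states the upper bounds (Theorem A) and the list of triples (Theorem B). Section 2 states a realization theorem for plane graphs (Theorem C) and derives from it the existence part of Theorem B. We prove the upper bounds in Section 3, carry out the constructions in Section 4, and exclude the three exceptional cases in Section 5.

\section{Quadrature domains and their singular points}

\subsection{Order, nodes and degree}
Let $\Omega\subsetneq\widehat\CC$ be a domain with $\infty\notin\partial\Omega$ and $\Omega=\inte\clos\Omega$. It is a quadrature domain exactly when there is a continuous map
\[
\sigma:\clos\Omega\to\widehat\CC
\]
that is anti-meromorphic in $\Omega$ and fixes $\partial\Omega$ pointwise; see \cite{AS} and \cite[Lemma 3.1]{LM16}. We call $\sigma$ the \emph{Schwarz reflection}, and we use only this description. The poles of $\sigma$ are the \emph{nodes}. Their number with multiplicity is the \emph{order} $d$, and $n$ denotes the number of distinct nodes. The \emph{degree} of $\Omega$ is
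\[
N=d\quad\text{if $\Omega$ is bounded},\qquad N=d+1\quad\text{if $\Omega$ is unbounded}.
\]
Unlike the order, the degree is invariant under M\"obius transformations.

\subsection{Pieces and corners}
Put $K=\widehat\CC\setminus\Omega$, so that $k$ is the number of components of $K$. The components of $\inte K$ will be called \emph{pieces}. They are Jordan domains, and each component of $K$ is a tree of closed pieces joined at double points. The singular points on the boundary of a piece $T$ are its \emph{corners}, and $c_T$ is their number. Thus
\begin{equation}\label{pieces}
\#\{\text{pieces}\}=k+D,\qquad \sum_Tc_T=C+2D .
\end{equation}
At distance $\rho$ from a singular point $p$, the gap between the two boundary arcs is of order $\rho^{(m+2)/2}$ if $p$ is a cusp and of order $\rho^{m+1}$ if $p$ is a double point. In both cases $m$ is odd. As in \cite{RM}, we put
\[
\delta_p=\Big\lfloor\frac{m+2}4\Big\rfloor\ \text{ for a cusp},\qquad
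\delta_p=\frac{m-1}2\ \text{ for a double point}.
\]
Ordinary singular points have $m=1$ and $\delta_p=0$. We write $x_+=\max(x,0)$.

\subsection{Upper bounds}

\begin{customthm}{A}
Let $\Omega$ be a quadrature domain of degree $N\ge3$ with $n$ distinct nodes. Then
\begin{align}
k+D+\sum_T(c_T-3)_++\sum_p\delta_p&\le\min(N+n-2,\ 2N-4),\label{A1}\\
C+D&\le\min(2N+n-4,\ 3N-6),\label{A2}\\
2C-3k&\le\min(2N+n-4,\ 3N-6).\label{A3}
\end{align}
In \eqref{A1}, the term $N+n-2$ can be replaced by $N+n-3$ if $\infty$ is a node, or if $\Omega$ is bounded and all its nodes are at most double.

For every $N\ge3$ and $1\le n\le d$, equality in \eqref{A2} is attained by a bounded domain, by an unbounded domain with a node at $\infty$, and by an unbounded domain with only finite nodes.
\end{customthm}

{\bf Remarks.}
\begin{itemize}
\item[(a)] Keeping only $k$ on the left of \eqref{A1} gives all four inequalities of \cite[Theorem A]{LM16}.
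\item[(b)] Without the sum over $T$, and without the refinement for bounded domains, \eqref{A1} is \cite[Theorem A]{RM}. There it is assumed that $\sigma$ has no critical value on $\partial\Omega$. Multiplying \eqref{A1} by three and using \eqref{pieces} gives the bound $C+2D+3\sum\delta_p\le\min(3N+3n-6,\,6N-12)$ of \cite[Theorem B]{RM}.
\item[(c)] For univalent polynomials ($n=1$), \eqref{A2} and its sharpness are known. The extremal curves are Suffridge's; see \cite{LM14,LMM21}.
\end{itemize}

\subsection{The complete list}

\begin{customthm}{B}
Let $N\ge3$, $k\ge1$ and $C,D\ge0$ be integers. There is a quadrature domain of degree $N$ and connectivity $k$ with exactly $C$ cusps and $D$ double points if and only if
\begin{equation}\label{B}
k+D\le2N-4,\qquad C+D\le3N-6,\qquad 2C\le3(N+k-2),
\end{equation}
and $(N;k,C,D)$ is not one of
\[
(4;2,6,0),\qquad(5;3,9,0),\qquad(7;5,15,0).
\]
\end{customthm}

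By M\"obius invariance, the domain can be taken bounded or unbounded. The theorem includes the statement, announced in \cite{RM} for a sequel, that every pair $(k,D)$ with $k+D=2N-4$ occurs. It also shows that the maximum of $C+2D$ is $5N-11$, attained at $(k,C,D)=(1,N-1,2N-5)$. The case $k=1$, $D=0$ reads as follows.

\begin{cor}
A rational function of degree $N\ge3$ that is injective on the closed unit disc has at most $\lfloor 3(N-1)/2\rfloor$ critical points on the unit circle. This number is attained for every $N$.
\end{cor}

\section{Plane graphs}

\subsection{Realization of marked graphs}
A \emph{marked graph} is a connected simple graph $\Gamma$ drawn on the sphere, with the following data.
\begin{itemize}
\item Each face is black or white, and at least one is black.
\item Some edges are \emph{double edges}. Both sides of a double edge are black, and $\Gamma$ stays connected when all double edges are deleted.
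\item Some of the other edges are \emph{cusp edges}. Each has a chosen side, which is black.
\end{itemize}

\begin{customthm}{C}
For every marked graph with $N\ge3$ vertices there is a quadrature domain of degree $N$ whose pieces, double points and cusps correspond bijectively to the black faces, double edges and cusp edges. A double point joins the pieces on the two sides of its edge, and a cusp is a corner of the piece on the chosen side.
\end{customthm}

\subsection{Existence in Theorem B}
Let $(N;k,C,D)$ satisfy \eqref{B} and not be exceptional. Put $w=(C-N-k+2)_+$. Then \eqref{B} gives
\begin{equation}\label{wk}
k+D+w\le2N-4,\qquad k_0:=\max(1,\,2w-N+2)\le k .
\end{equation}
Recall that a simple plane graph with fewer than $3N-6$ edges admits a new edge inside some face, and that this face is not a triangle.

We first construct a connected simple plane graph with $N$ vertices, $k_0$ black faces, and $w$ white triangular faces no two of which share an edge.

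If $2w+1\le N$, take $w$ white triangles with a common vertex, and attach pendant edges in the remaining face.

Otherwise $k_0=2w-N+2\ge2$, and \eqref{wk} gives $w\le N-2$, that is, $k_0\le w$. If $k_0<w$, start from $w-k_0+1$ white triangles with a common vertex and repeat the following step $k_0-1$ times. Draw a new edge in a black face, add a path of length two beside it, and colour the new triangle white. The step adds one vertex, one white face and one black face. It is always available, because every edge lies on a white triangle and white faces outnumber black ones, so the graph is not a triangulation.

If $k_0=w$, then \eqref{wk} forces $k=w=N-2$, $D=0$ and $C=3N-6$. Hence $N=6$ or $N\ge8$. We take a triangulation with all degrees even and colour its faces alternately. For even $N$, the bipyramid over an $(N-2)$-gon will do. For odd $N$, replace a face of the bipyramid with $N-3$ vertices by seven faces of an octahedron.

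Now add $k-k_0$ edges in black faces, and then $D$ more, which we declare double. This is possible by \eqref{wk}. There are now $k+D$ black faces. By Euler's formula there are $N-2+k+w\ge C$ edges that are not double, and each has a black side. Declare $C$ of them cusp edges. Theorem C and \eqref{pieces} give the required domain.

\subsection{What is left open}
We do not know whether every quadrature domain of degree $N\ge3$ is homeomorphic, together with its complement and its cusps, to one obtained from a marked graph with $N$ vertices. We also do not list the triples that occur when $n$ is prescribed as well as $N$.

\section{Fixed points and critical points of the Schwarz reflection}

In this section $\Omega$ is a quadrature domain of degree $N\ge3$.

\subsection{The double}
We use the following facts from \cite{Gu83,Sa91}; see also \cite[Section 2]{RM}. There is a compact Riemann surface $M$ of genus $k-1$ with an anticonformal involution $\eta$, whose fixed set consists of $k$ \emph{ovals} and divides $M$ into halves $M^\pm$. There is a meromorphic function $f$ of degree $N$ on $M$ that maps $M^+$ conformally onto $\Omega$ and satisfies
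\[
\sigma\circ f=f\circ\eta\qquad\text{on }\clos M^+ .
\]
A regular point of $\partial\Omega$ has one preimage on the ovals and a double point has two; these are not critical for $f$. A cusp has one preimage on the ovals, which is a simple critical point.

It follows that $\sigma$ is proper of degree $N-1$ over $\Omega$ and of degree $N$ over $\inte K$. By the Riemann--Hurwitz formula, the number of critical points of $\sigma$ in $\Omega$, with multiplicity, is
\begin{equation}\label{RH}
2N+2k-4-C .
\end{equation}

The map $(f,\overline{f\circ\eta})$ is birational onto its image, because for a regular point $p\in\partial\Omega$ the point $(p,\bar p)$ has a single, unramified preimage. So it identifies only finitely many pairs of points. If $\xi,\xi'\in M^+$ and $\sigma$ interchanges $f(\xi)$ and $f(\xi')$, then $\xi$ and $\eta\xi'$ form such a pair. Hence $\sigma^2$ has finitely many fixed points in $\Omega$.

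\subsection{Attractors}\label{local}
The local dynamics at singular points is known \cite{LMM24,RM}. We derive the normal forms that we need.

\emph{Neutral fixed points in $\Omega$.} Suppose $|\bar\partial\sigma|=1$ at a fixed point. After a rotation, $\sigma(z)=\bar z+\cdots$. Substitutions $z\mapsto z+\beta z^j$ remove the imaginary parts of successive coefficients. Since $\sigma^2\ne\mathrm{id}$, we reach the form
\begin{equation}\label{neutral}
\sigma(z)=\bar z+b\bar z^{m+1}+O(|z|^{m+2}),\qquad b\in\RR\setminus\{0\}.
\end{equation}
Then $\sigma^2(z)=z+2bz^{m+1}+\cdots$. Its $\sigma$-invariant attracting directions are those on the real axis.

\emph{Cusps.} Take a coordinate $t$ on $M$ at the critical point, with $\eta t=\bar t$ and $M^+=\{\im t>0\}$. Let $\tau(t)=-t+\cdots$ be the involution with $f\circ\tau=f$. It does not preserve $\RR$, since there are finitely many double points. As $f$ is injective on $M^+$, we have $\im\tau\le0$ on $\RR$. So the first non-real term of $\tau$ has even degree $m+1$, and its coefficient has imaginary part $-\beta<0$. Replace $t$ by the series whose coefficients are the real parts of those of $(t-\tau(t))/2$. Then $\tau(t)=-t-\ii\beta t^{m+1}+O(t^{m+2})$, and this $m$ is the integer of Section 1.2.

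Put $g(t)=\tau(\bar t)$. Then $\sigma(f(t))=f(g(t))$ for $\im t\ge0$, and this point lies in $\Omega$ exactly when $\im g(t)>0$. We have
\begin{equation}\label{cusp}
g(t)=-\bar t-\ii\beta\bar t^{m+1}+O(|t|^{m+2}),\qquad g^2(t)=t-2\ii\beta t^{m+1}+O(t^{m+2}).
\end{equation}
The attracting directions of $g^2$ in the upper half-plane have arguments $(4j-1)\pi/(2m)$, where $1\le j\le(m-1)/2$. The map $g$ reflects them in the imaginary axis. So they form $\delta_p$ cycles, and one of them is invariant exactly when $m\equiv3\pmod4$.

\emph{Double points.} In a suitable coordinate $t=x+\ii y$, one boundary arc is the real axis and the other is $y=-\beta x^{m+1}+\cdots$, with $\beta>0$. The composition of the two reflections has the form of $g^2$ in \eqref{cusp}. Its $(m-1)/2$ attracting directions in the upper half-plane, each paired with its mirror image, form $\delta_p$ cycles of $\sigma$.

An \emph{attractor} is an attracting fixed point in $\Omega$, an invariant attracting direction at a neutral fixed point in $\Omega$, or one of the $\delta_p$ cycles at a singular point $p$. It is \emph{fixed} unless it consists of two directions. Let $a^*$ be the number of attractors and $a$ the number of fixed ones.

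\begin{lemma}\label{fatou}
The immediate basin of each attractor contains a critical point of $\sigma$.
\end{lemma}

\begin{proof}
This is Fatou's argument \cite[\S\S8, 10]{Mi}. Small discs or petals of the attractor lie in $\Omega$, and $\sigma$ is proper over $\Omega$. If there were no critical point, the inverse of the Koenigs or Fatou coordinate of $\sigma^2$ would extend to a non-constant holomorphic map $\CC\to\Omega$. This is impossible, since $K$ has interior.
\end{proof}

\subsection{The index formula}
An index theorem relating cusps to the solutions of $\sigma(z)=z$ is due to Sakai \cite{Sa88}. We need a version that counts attractors.

\begin{lemma}\label{index}
Let $r$ be the number of non-attracting fixed points of $\sigma$ in $\Omega$. Then
\[
C+r=N+k-2+a .
\]
\end{lemma}

\begin{proof}
All terms are M\"obius invariant, so let $\Omega$ be bounded. Consider the vector field $h(z)=z-\sigma(z)$. A pole of order $\mu$ has index $\mu$. An attracting fixed point has index $1$ and a repelling one has index $-1$. In the situation \eqref{neutral}, $\im h$ vanishes on a curve tangent to $\RR$, along which $\re h\sim-bx^{m+1}$. So the index there is one less than the number of real attracting directions. Let $C'$ be the number of cusps with $m\equiv3\pmod4$. The sum of all indices in $\Omega$ is then
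\begin{equation}\label{indsum}
N+(a-C')-r .
\end{equation}

Push the ovals slightly into $M^+$, passing each critical point of $f$ along a small half-circle, and let $\gamma$ be the image under $f$. The tangent to $\gamma$ makes $2-k$ turns. Away from the half-circles, $h(f(t))=f(t)-f(\bar t)$ is nearly normal to $\gamma$, so it turns with the tangent.

Along a half-circle from $-\epsilon$ to $\epsilon$, its two corners included, the tangent turns by $-\pi+o(1)$. There
\[
h(f(t))=(t-\bar t)\,(t-g(t))\,u(t),
\]
with $u$ continuous and $u(0)\ne0$. The factor $t-g(t)$ goes from about $-2\epsilon$ to about $2\epsilon$. By \eqref{cusp}, its real part vanishes only near $t=\ii\epsilon$, where its imaginary part has the sign of $(-1)^{(m+1)/2}$. So $h$ turns by $\pi+o(1)$ if $m\equiv1\pmod4$, and by $-\pi+o(1)$ otherwise. In total, $h$ makes $2-k+C-C'$ turns along $\gamma$. Equating this with \eqref{indsum} proves the lemma.
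\end{proof}

\subsection{Critical points that land in a piece}
Let $T^\circ$ be the closure of a piece $T$ with the corners removed. A point \emph{lands in} $T$ if its orbit reaches $T^\circ$. The set $U_T$ of such points is open. The sets $U_T$ and the basins of the attractors are pairwise disjoint.

Finding critical points in $U_T$ is the core of \cite{RM}. The following argument is different, and it allows critical values on $\partial\Omega$.

\begin{lemma}\label{tile}
Let $T$ be a piece with $c\le2$ corners.
\begin{itemize}
\item[(i)] $T^\circ$ contains at least $2-c$ distinct critical values of $\sigma$.
\item[(ii)] If it contains exactly $2-c$, then some critical point that lands in $T$ is multiple or is not mapped into $T^\circ$ in one step.
\end{itemize}
In particular, at least $3-c$ critical points, counted with multiplicity, land in $T$.
\end{lemma}

\begin{proof}
(i) In $T^\circ$, the maps $\sigma$ and $f$ have the same critical values. Suppose $c=0$ and there is at most one. Take a slightly larger Jordan domain $T'\supset\clos T$ with no further critical value. The component of $f^{-1}(T')$ that contains the oval over $\partial T$ is a disc. In it the oval bounds a component of the complement of the ovals, which must be $M^-$. Thus $f(M^-)\subset T'$, and so $N=1$.

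Suppose $c=1$ and there is no critical value. The branch of $f^{-1}$ that sends the boundary arc of $T^\circ$ into an oval extends to $T^\circ$, and then continuously to the corner. So it maps $\partial T$ onto the whole oval and $T$ onto $M^-$. Again $N=1$.

(ii) Suppose the conclusion fails. Let $\widehat T$ be the double of $T^\circ$ along its boundary arcs; it is a sphere with $c$ punctures. Define a holomorphic map $\Pi:U_T\to\widehat T$ as follows. If $\sigma^j(z)\in T^\circ$, then $\Pi(z)$ is this point, taken in the first or second copy of $T^\circ$ according to the parity of $j$. By assumption an orbit meets at most one critical point, a simple one. So $\Pi$ has local degree at most two, and it has at most $4-2c$ critical values. Mark exactly $4-2c$ points of $\widehat T$, including these.

Let $V\subset\widehat\CC$ be a small disc about a point of $T^\circ$, chosen symmetric under the local reflection if the point is on $\partial T$. Put $V_1=\sigma^{-1}(V)\setminus V$. This is an open subset of $\Omega$, and $\sigma:V_1\to V$ is proper. The points whose orbits meet $V$ form the disjoint union of the open sets $V$, $V_1$, $\sigma^{-1}V_1,\dots$, each mapped properly onto $V$. Hence every point of $\widehat T$ has a disc neighbourhood whose preimage under $\Pi$ consists of discs mapped with degree one or, if the point is marked, with degree at most two.

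There is a holomorphic map $\Theta:\CC\to\widehat T$ whose local degree is two at every preimage of a marked point. Up to a M\"obius map, it is $\wp$, $\cos$ or $\exp$ for $c=0,1,2$. A branch of $\Pi^{-1}\circ\Theta$ therefore continues analytically along every path. It defines a non-constant holomorphic map $\CC\to U_T$, so $U_T$ omits at most two points by Picard's theorem.

On the other hand, by Lemma \ref{index} there is a point $p$ that is a cusp or a non-attracting fixed point in $\Omega$. Since $N\ge3$, it has a preimage $p_1\ne p$ in $\Omega$, and $p_1$ has a preimage $p_2$ in $\Omega$. These three points are distinct and are not in $U_T$, a contradiction.
\end{proof}

\subsection{Proof of the inequalities in Theorem A}
Put $e=(N-n-2)_+$. We claim that
\begin{equation}\label{count}
2N+2k-4-C\ \ge\ \sum_T(3-c_T)_++a^*+e .
\end{equation}
Without the term $e$, this follows from \eqref{RH} and Lemmas \ref{fatou} and \ref{tile}. The poles account for $\nu=d-n$ critical points, and their orbits all pass through $\infty$.

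Let $\Omega$ be unbounded, so $\nu=N-n-1$. If the poles land in a piece $T$, then by Lemma \ref{tile}(i) at least
\[
\nu+(2-c_T)_+\ge(3-c_T)_++\nu-1
\]
critical points land there. If they do not, at most one of these $\nu$ critical points is needed for an attractor. In both cases there is a surplus of at least $\nu-1$, which gives \eqref{count}.

Let $\Omega$ be bounded, so $\nu=N-n$, and let $T$ be the piece containing $\infty$. By Lemma \ref{tile}(i), at least $\nu+(1-c_T)_+$ critical points land in $T$. The surplus is at least $\nu-2$, which again gives \eqref{count}. If all poles are at most double, the critical point in Lemma \ref{tile}(ii) is not a pole. Then at least $\nu+(2-c_T)_+$ critical points land in $T$, and $e$ can be replaced by $(N-n-1)_+$.

By \eqref{pieces}, $\sum(3-c_T)_+=3k+D-C+\sum(c_T-3)_+$. So \eqref{count} becomes
\begin{equation}\label{master}
k+D+\sum_T(c_T-3)_++a^*\le2N-4-e .
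\end{equation}
As $a^*\ge\sum\delta_p$, this proves \eqref{A1} and its refinement for bounded domains. If $\infty$ is a node, it is a fixed point, so the poles neither land in a piece nor converge to a singular point. Then \eqref{count} and \eqref{master} hold with $\sum\delta_p+\nu$ in place of $a^*+e$, which is the other refinement.

Lemma \ref{index} gives $C\le N+k-2+a^*$. Adding this to \eqref{master} yields $C+D\le3N-6-e$. Adding it instead to $C+a^*+e\le2N+2k-4$, which follows from \eqref{count}, yields $2C-3k\le3N-6-e$. These are \eqref{A2} and \eqref{A3}. \qed

\section{Perturbation of disc packings}

\subsection{Independence of the tangencies}
Let $\Gamma$ be a marked graph with $N$ vertices and $E$ edges. By the Koebe--Andreev--Thurston theorem \cite{St}, there are closed discs $B_i=\{|z-o_i|\le\rho_i\}$ with disjoint interiors whose contact graph is the plane graph $\Gamma$. The gaps between the discs correspond to the faces. Put
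\[
q_i(z,\zeta)=(z-o_i)(\zeta-\bar o_i)-\rho_i^2,\qquad F_0=q_1\cdots q_N .
\]
Let $\mathcal H$ be the set of polynomials $F(z,\zeta)$ of degree at most $N$ in each variable that are real for $\zeta=\bar z$ and have coefficient $1$ at $z^N\zeta^N$. It is a real affine space of dimension $N^2+2N$. The curve $Q_i=\{q_i=0\}$ is the graph of the M\"obius map $S_i(z)=\bar o_i+\rho_i^2/(z-o_i)$.

If $B_i$ and $B_j$ are disjoint, then $Q_i$ and $Q_j$ cross transversally at two points $(p,\bar p')$ and $(p',\bar p)$. Here $p\in B_i$ and $p'\in B_j$ are symmetric in both circles. No third curve passes through these points, since its disc would contain $p$ or $p'$. For $F\in\mathcal H$ near $F_0$, let $v_{ij}(F)\in\CC$ be the value of $F$ at its critical point near $(p,\bar p')$. If $v_{ij}(F)=0$, then by the Morse lemma and symmetry both crossings persist on the curve $F=0$.

If $B_i$ and $B_j$ touch at $p$, then $Q_i$ and $Q_j$ meet only at $(p,\bar p)$. Use coordinates $x,y$ with
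\[
z=p+e^{\ii\theta}(x+\ii y),\qquad \zeta=\bar p+e^{-\ii\theta}(x-\ii y),
\]
where the real $x$-axis is the common tangent. By Weierstrass preparation,
\[
F=U\cdot\big((y-A(x))^2-\Delta(x)\big),\qquad
\Delta(x)=u(x)\,P(x-x_*),
\]
where $P(x)=x^4+b_2x^2+b_1x+b_0$, the functions $U,u$ do not vanish, and $u>0$ on $\RR$. All these data are real on real arguments and depend analytically on $F$. For $F=F_0$ we have $P=x^4$ and $x_*=0$, and $A=A_0=O(x^2)$ describes the curve midway between the two circles.

\begin{lemma}\label{sub}
The map that sends $F$ to all the numbers $v_{ij}$ and all the triples $(b_0,b_1,b_2)$ is a submersion at $F_0$.
\end{lemma}

\begin{proof}
The target has real dimension $N(N-1)+E$. So we must show that the kernel of the differential has dimension at most $3N-E$. A variation $\dot F$ is in the kernel exactly when it vanishes at all the crossings and
\begin{equation}\label{tang}
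\dot F(x,A_0(x))=O(x^3)
\end{equation}
at each tangency.

Then $\dot F|_{Q_i}$ vanishes to second order at the tangencies. So $\dot F/\prod_{j\ne i}q_j$, as a function of $z$ on $Q_i$, has at most simple poles at $o_i$ and $\infty$, and no others. It therefore agrees on $Q_i$ with an affine function $\ell_i(z,\zeta)$, real for $\zeta=\bar z$. The difference
\[
\dot F-\sum_i\ell_i\prod_{j\ne i}q_j
\]
is divisible by $F_0$ and has no term $z^N\zeta^N$, so it is zero. On the middle curve at a tangency, $q_i/\rho_i$ and $q_j/\rho_j$ have the same leading term, a non-zero multiple of $x^2$. Thus \eqref{tang} says that
\[
\ell_i(p)/\rho_i+\ell_j(p)/\rho_j=0 .
\]

It remains to see that these $E$ conditions on the $3N$ real coefficients of the $\ell_i$ are independent. This is the infinitesimal rigidity argument of \cite{CGT}. A dependence consists of real numbers $\omega_p$, one for each tangency, such that $\sum_{p\in\partial B_i}\omega_p\ell(p)=0$ for every $i$ and every real affine function $\ell$. If the non-zero $\omega_p$ on a circle change sign at most twice, then some $\ell$ has the sign of $\omega_p$ at each of these points, which is absurd. But Cauchy's lemma (see \cite{CGT}) states that for any signs on the edges of a simple plane graph with at least one edge, some non-isolated vertex has at most two sign changes. So all $\omega_p$ vanish.
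\end{proof}

\subsection{The case of black faces}\label{black}
We prove Theorem C when all faces are black. By Lemma \ref{sub} there are $F$ arbitrarily close to $F_0$ for which all $v_{ij}$ vanish and each $P$ is a translate of
\[
x^4\ \text{(double edge)},\qquad x^3(x\pm\epsilon)\ \text{(cusp edge)},\qquad x^2(x^2-\epsilon^2)\ \text{(other edges)}.
\]
Let $K$ be the closure in $\widehat\CC$ of $\{z:F(z,\bar z)>0\}$, and let $\Omega$ be its complement. Away from the tangencies, $\partial K$ is a small perturbation of the circles. Near a tangency,
\[
K=\{x\in J,\ |y-A(x)|\le\sqrt{\Delta(x)}\},\qquad J=\clos\{x\in\RR:\Delta(x)>0\}.
\]
For a double edge this is a pair of horns meeting at a double point. For the other edges the horns are disjoint, and a neck of $\Omega$ joins the two discs. A horn has a smooth tip at a simple zero of $\Delta$ and a cusp at a triple zero. We choose the sign in $x^3(x\pm\epsilon)$ to put the cusp on the chosen side. Then $\Omega$ is bounded and connected, and it has the required pieces and singular points.

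We construct $S=\bar\sigma$ as a branch of $F(z,S)=0$. Fix a small $r_0>0$ before choosing $F$. Take a neighbourhood of $B_i$ with the discs of radius $r_0/4$ about the tangencies removed. There $S_i(z)$ is a simple root of $F_0(z,\cdot)$ in $\widehat\CC$, except at the crossings, and these persist. So $F(z,\cdot)$ has a meromorphic root $S(z)$ uniformly close to $S_i(z)$. It has exactly one pole, and it equals $\bar z$ on $\partial\Omega$.

Now consider a tangency, say with $p=0$ and $\theta=0$. On the slit disc $\Sigma=\{|x|<r_0\}\setminus J$, the function $\Delta$ has a holomorphic square root that is positive on the upper edges of the slits and negative on the lower edges. This is seen directly from the three forms of $P$. Put
\[
z(x)=x+\ii\big(A+\sqrt\Delta\big),\qquad \zeta(x)=x-\ii\big(A+\sqrt\Delta\big).
\]
Then $z(x)=x+O(r_0^2)$. The edges of the slits parametrize the boundaries of the horns, and $\zeta=\bar z$ on them. By the argument principle, $z(x)$ takes each value in $\Omega\cap\{|z|<r_0/2\}$ exactly once in $\Sigma$. So $S=\zeta\circ z^{-1}$ is holomorphic there and tends to $\bar z$ at $\partial\Omega$. The two definitions of $S$ agree on their overlap, because they agree on boundary arcs.

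Thus $\Omega$ is a bounded quadrature domain with $N$ simple nodes, as required.

We record one more property. If a piece $T$ has no corners, let $\ell(T)$ be the degree of $\sigma$ on the component of $\sigma^{-1}(T)$ adjacent to $\partial T$. In the construction above,
\begin{equation}\label{ell}
\ell(T)\ge\ell\quad\text{if the face of $T$ is bounded by a cycle of length $\ell$.}
\end{equation}
Indeed, join a point $z_0$ of the gap to the midpoints of its $\ell$ sides, and reflect each path in the corresponding circle. For $F$ close to $F_0$, the reflected paths perturb to lifts under $\sigma$ that run from $\partial T$ to $\ell$ distinct preimages of $z_0$.

\subsection{Surgery}
The next lemma adapts the quasiconformal surgery of \cite[Section 4]{LM16}, applying it to one piece at a time.

\begin{lemma}\label{surgery}
Let $\Omega$ be a quadrature domain of degree $N$ with at least two pieces, and let $T$ be a piece without corners. Let $\widetilde K$ be one of the following:
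\begin{itemize}
\item[(i)] $\widetilde K=K\setminus\clos T$, and then let $1\le\mu\le\ell(T)-1$;
\item[(ii)] $\widetilde K=K$, and then let $1\le\mu\le\ell(T)$.
\end{itemize}
There is a homeomorphism $\Psi$ of the sphere such that $\widehat\CC\setminus\Psi(\widetilde K)$ is a quadrature domain of degree $N$ whose cusps and double points are the images of the old ones. It has a node of multiplicity $\mu$, and its other nodes are simple. In case {\rm(ii)} it is bounded. In case {\rm(i)} it is unbounded, $\ell(T)\ge2$ always holds, and we can put that node at $\infty$ or make all nodes finite.
\end{lemma}

\begin{proof}
Remove from $T$ a thin collar without critical values, leaving a domain $T'$ with analytic boundary. Let $\gamma\subset\Omega$ be the reflection of $\partial T'$ in $\partial T$. Let $X_0$ be the component of $\sigma^{-1}(T')$ with $\gamma\subset\partial X_0$; it has degree $\ell(T)$ over $T'$. In case (ii) put $X=X_0$. In case (i) let $X$ be the union of $X_0$ and the closed Jordan domain bounded by $\gamma$ that contains $T$. Since $X$ misses the other pieces, $\partial X\neq\emptyset$. The components of $\partial X$ cover $\partial T'$ with degrees $\nu_j$, whose sum is $\ell(T)-1$ in case (i) and $\ell(T)$ in case (ii).

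Choose a rational function $R$ with poles of orders $\nu_j$, one zero of order $\mu$, and all other zeros simple. Fix a point $v\in T'$ that is not a critical value of $\sigma$. For large $L$, let $\psi$ map $T'$ anticonformally onto $\{|z|<L\}$, with $\psi(v)=0$. The set $\{|R|\le L\}$ is a planar surface whose boundary curves have the same degrees $\nu_j$. So there is an orientation preserving diffeomorphism $\phi:\clos X\to\{|R|\le L\}$ with $R\circ\phi=\psi\circ\sigma$ on $\partial X$. In case (i) we choose $\phi$ conformal on $T'$, and we may prescribe $\phi(v)$.

Define $\tilde\sigma=\psi^{-1}\circ R\circ\phi$ on $X$ and $\tilde\sigma=\sigma$ elsewhere. This map is anti-holomorphic off $\clos X\setminus T'$, and an orbit meets that set at most twice. Pull back the standard conformal structure from $T'\cup\widetilde K$ by the iterates of $\tilde\sigma$, and use the standard structure at all remaining points. The result is invariant and has bounded dilatation. Let $\Psi$ be a quasiconformal map that straightens it, with $\Psi(v)=\infty$.

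Then $\Psi\tilde\sigma\Psi^{-1}$ is a Schwarz reflection for the complement of $\Psi(\widetilde K)$. The degree is $N$, because points in the other pieces keep their $N$ preimages. The nodes are the images of the points of $\tilde\sigma^{-1}(v)$. Double points are preserved by any homeomorphism. Among the other boundary points, the cusps are those at which $\sigma^{-1}(\Omega)$ accumulates (Section \ref{local}), so they are preserved too.
\end{proof}

\subsection{Proof of Theorem C and of sharpness in Theorem A}
Apply Section \ref{black} with all faces treated as black. The pieces that come from white faces have no corners, and Lemma \ref{surgery}(i) removes them one by one. This proves Theorem C.

Given $N$ and $n$, put $\ell=\max(N-n+1,\,3)$ and $\mu=d-n+1$. Take a simple plane graph with $N$ vertices in which one face is bounded by a cycle of length $\ell$ and the other faces are triangles. It has
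\[
3N-3-\ell=\min(2N+n-4,\ 3N-6)
\]
edges. Make all faces black and every edge a cusp edge, never choosing the side of the distinguished face. The piece $T$ of that face has no corners, and $\ell(T)\ge\ell$ by \eqref{ell}. We have $\mu\le\ell$ if $d=N$, and $\mu\le\ell-1$ if $d=N-1$. So Lemma \ref{surgery} gives domains of all three kinds, with $n$ nodes and $3N-3-\ell$ cusps. \qed

\section{The three exceptional cases}

The necessity of \eqref{B} follows from Theorem A. It remains to exclude $k=N-2$, $C=3N-6$ for $N=4,5,7$.

\begin{prop}\label{euler}
If there is a quadrature domain of degree $N\ge3$ with $k=N-2$ and $C=3N-6$, then the sphere has a simple triangulation with $N$ vertices, all of even degree.
\end{prop}

This completes the proof of Theorem B. For $N\ge4$ the degrees in such a triangulation are at least $4$ and sum to $6N-12$, so $N\ge6$. For $N=7$, one vertex has degree $6$. Deleting it leaves a hexagon triangulated by diagonals, and an ear of this hexagon is a vertex of degree $3$, a contradiction.

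The triangulation will be dual to a graph of fixed rays. This is an analogue of the Tischler graph of a critically fixed anti-rational map \cite{Ge,LLM}.

\subsection{The basins}
Let $\Omega$ be as in the proposition. Then $D=0$ by \eqref{A2}. By \eqref{RH}, $\sigma$ has $N-2$ critical points, and Lemma \ref{index} gives $a=N-2+r$. By Lemma \ref{fatou}, $r=0$, and each of the $N-2$ fixed attractors has exactly one critical point, a simple one, in its immediate basin. No critical point lands in a piece. So by Lemma \ref{tile} every piece has at least three corners, and hence exactly three.

Let $W$ be one of these immediate basins. It is an increasing union of iterated preimages of a disc or petal, and each pullback involves at most one critical point. So $W$ is simply connected, and $\sigma:W\to W$ has degree two. Identify $W$ with the unit disc. On the circle, $\sigma$ is an orientation reversing double cover. Its three fixed points cut the circle into open arcs $I_1,I_2,I_3$, each mapped homeomorphically onto the complement of its closure.

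Let $Y_W$ be the union of the three geodesic rays from the critical value to these fixed points. By the Schwarz lemma, the hyperbolic distance $\lambda(z)$ between $z$ and $\sigma(z)$ does not increase along orbits. It tends to infinity at the arcs $I_j$. Near a fixed point, in a half-plane coordinate, $\sigma(z)=-\kappa\bar z+O(|z|^2)$ with $\kappa>0$. So $\lambda$ is bounded on non-tangential approach and tends to infinity on tangential approach. Hence the forward invariant set $\{\lambda\le\sup_{Y_W}\lambda\}$ contains $Y_W$ and lies within bounded distance of it.

Let $W_j$ be the component of the complement of this set that is adjacent to $I_j$, and put
\[
Z_W=W\setminus(W_1\cup W_2\cup W_3).
\]
This set also lies within bounded distance of $Y_W$. Each $W_j$ lies in a sector of $W\setminus Y_W$, where $\sigma^{-1}$ has two branches. Looking at the boundary arcs, we see that
\begin{equation}\label{sectors}
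\text{the two preimages of $W_j$ in $W$ lie one in each of the other two $W_i$.}
\end{equation}
In particular, $Z_W$ is forward invariant.

Return to the sphere. Along a ray of $Y_W$, the spherical distance between $z$ and $\sigma(z)$ tends to zero. So the cluster set of the ray is a connected set of fixed points on $\partial W$. Fixed points in $\Omega$ are attracting, and regular boundary points lie in the open sets $U_T$, so neither kind is on $\partial W$. Thus each ray lands at a cusp, and $Z_W$ accumulates on $\partial W$ only at these cusps.

\subsection{The graph}
Contract each piece to a point. The rays then form a bipartite plane graph $G$ with $2N-4$ vertices and $3N-6$ edges. By Euler's formula, $G$ has at least $N$ faces, with equality only if it is connected.

The set $Z=K\cup\bigcup_WZ_W$ is closed and forward invariant, and it contains all critical values. Call the components of its complement \emph{regions}. Every face of $G$ contains some $W_j$, so it contains a region. Each side of a piece $T$ borders a single region, since $U_T\cap\Omega$ is disjoint from $Z$.

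For $z\notin Z$, let $\Lambda(z)$ be the unordered list of the $N$ regions that contain $z$ and its $N-1$ preimages. For $z$ in a piece, let $\Lambda(z)$ list the regions that contain its $N$ preimages. These lists are locally constant. They do not change when $z$ crosses a side of a piece, because the reflection of $z$ is then replaced by $z$ itself, in the same region. They are also the same for all $z\in W\setminus Z_W$. This follows from \eqref{sectors} and the fact that the other components of $\sigma^{-1}(W)$ are disjoint from $Z$. So $\Lambda$ extends to a locally constant function on the sphere minus the cusps, and it is constant.

Every region occurs in $\Lambda$, so there are at most $N$ regions. It follows that $G$ is connected, that each of its $N$ faces contains exactly one region, and that $\Lambda$ lists each region once. In particular, for distinct regions $X,X'$, every point of $X$ has exactly one preimage in $X'$. This defines an anti-holomorphic map $\rho_{XX'}:X\to X'$.

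A point of a piece near a cusp $p$ has two preimages near $p$, its reflections in the two sides. So these sides border different regions, and some ray must land at $p$. There are as many rays as cusps, so exactly one lands at each. Thus $G$ is cubic, and each edge separates two different faces.

\subsection{Absence of multiple edges}
Let $X,X'$ be the regions on the two sides of a cusp $p$. We claim that the holomorphic map
\[
\rho=\rho_{X'X}\circ\rho_{XX'}:X\to X
\]
has an orbit converging to $p$.

Use the coordinate of \eqref{cusp}, with $X$ along the positive axis; the other case is symmetric. For small $x>0$ put $t_j=g^{-j}(x)$. The map $g^{-1}(t)=\overline{\tau(t)}$ sends the upper half-plane into itself, and $\sigma(f(t_{j+1}))=f(t_j)$. The positive axis makes an angle $\pi/(2m)$ with a repelling direction of $g^2$. So the segment $[x,t_2]$ lies in a repelling petal, and its images under $g^{-j}$ are defined and tend to $0$.

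Near $0$, in the set $0<\im t\le3\beta|t|^{m+1}$, the map $g$ lowers $\im t$ by $(\beta+o(1))|t|^{m+1}$. The corresponding points of $\Omega$ therefore land in a piece, and they avoid $Z$. This applies to $(x,t_2]$ and to the vertical segment from $t_1$ to the negative axis, with its real endpoint omitted. Hence $f(t_2)\in X$ and $f(t_1)\in X'$. For $j\ge1$, the arc $f(g^{-j}[x,t_2])$ joins $f(t_j)$ to $f(t_{j+2})$ outside $Z$. So the points $f(t_j)$ alternate between $X'$ and $X$, and $\rho(f(t_{2j}))=f(t_{2j+2})\to p$. This proves the claim.

Any two orbits of $\rho$ stay at bounded hyperbolic distance in $X$. They cannot converge to different points of $\partial X$. So two faces of $G$ share at most one edge.

The dual of $G$ is therefore a simple graph with $N$ vertices. It is a triangulation because $G$ is cubic, and its degrees are even because $G$ is bipartite. This proves Proposition \ref{euler}. \qed

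\end{document}
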